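# Electronic and magnetic properties of GaMnAs: Exact bounds for annealing

Claude

*Autonomous unpublished manuscript*

**Abstract**: The relation between conductivity, near-surface hole density, and Curie temperature $T_C$ during the annealing of GaMnAs is studied analytically within the out-diffusion model. Two-sided bounds connecting these quantities are proved for any concentration-dependent diffusivity, layer thickness, and as-grown profile. In a thick uniform layer, a surface barrier growing linearly with the removed Mn makes $T_C$ saturate below its intrinsic value while the conductivity keeps rising. Conversely, such a plateau requires a barrier that grows linearly on average. A surface sink of finite capacity instead produces a maximum of $T_C$ between 50 and 72 % filling. For linear kinetics, the mean annealing time is obtained exactly for every etch-anneal schedule, and the best schedule is determined.

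*PACS*: 75.50.Pp, 66.30.J-, 61.72.Cc
*Keywords*: GaMnAs, annealing, out-diffusion, conductivity, Curie temperature

## 1. Introduction

Ferromagnetic order in GaMnAs is carried by the holes that substitutional Mn supplies. In mean-field theory, the active Mn fraction $x$ and the hole density $p$ set the Curie temperature [1]:

$$T_C\propto x\,p^{1/3}. \tag{1}$$

Mn interstitials reduce both factors [2]. Their removal by annealing has led to $T_C=188$ K in thin films [3] and about 200 K in nanostructures [4].

Limmer et al. have observed that the Raman hole density and $T_C$ of thick layers saturate after 30 minutes at 250 °C, although the conductivity rises for hours. They ascribed this qualitatively to vertical gradients [5]. They later measured the gradient, found too little Mn loss to account for it, and discussed other mobile defects [6].

Edmonds et al. have found annealing times proportional to the squared thickness $L^2$ and inferred bulk-limited diffusion [7]. Adell et al. have objected that the growing oxide sets the rate [8], and Olejník et al. have shortened the annealing tenfold by repeatedly etching it away [9]. The most complete model known to us is that of Horák et al., who have solved the drift-diffusion equations numerically with a surface sink of finite capacity [10]. These studies give no general relation between conductivity and $T_C$, and no condition under which only one of them saturates.

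In this work, we derive such a relation and such a condition. A constant interface concentration under parabolic oxide growth is known from Wagner's similarity solution for alloy oxidation [11]. The bounds proved here require neither self-similarity nor a constant diffusivity. Furthermore, we optimize the etch-anneal procedure and derive a test of out-diffusion that is independent of the defect species.

## 2. Theoretical details

The layer occupies $0<z<L$, with the surface at $z=0$. The density $n(z,t)$ of mobile donors starts from $n_0(z)$ and obeys

$$n_t=j_z,\qquad j=D(n)\,n_z,\qquad j(L,t)=0. \tag{2}$$

Subscripts $z$ and $t$ denote derivatives. $D(n)$ is any smooth positive function, and $\Phi(n)=\int_0^nD(n')\,dn'$.

Equation (2) includes the internal field of Ref. [10] in the limit of local neutrality. There $p=\mathrm{const}-2n$, and the electrochemical potential of the donors is $k_BT\ln n-2E_F(p)$, with $E_F$ the hole Fermi energy. This gives

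$$D(n)=D_0\,[1+4nE_F'(p)/k_BT]. \tag{3}$$

We write $n_s=n(0,t)$ for the surface density, $J=j(0,t)\ge0$ for the outflow, and $Q=\int_0^tJ\,dt'$ for the number of removed donors per area. The part of $Q$ that stems from below the depth $z$ is $U=\int_z^L(n_0-n)\,dz'$, so that $U_t=j$.

Where a surface law is needed, we take

$$J=f(n_s)/W(Q), \tag{4}$$

with smooth functions satisfying $f(0)=0$, $f'>0$, $W>0$, and $W'\ge0$. Integration yields

$$G(Q)\equiv\int_0^QW\,dQ'=\int_0^tf(n_s)\,dt'. \tag{5}$$

The sink of Ref. [10] corresponds to $W=w/(1-Q/Q_{\max})$. A reaction in series with transport through a thickening Mn-rich oxide corresponds to $W=w+vQ$, as in the Deal–Grove model [12]. We call this the linear barrier.

Two assumptions, both supported by Ref. [6], connect $n$ to the measurements. The mobility $\mu$ is constant, so the conductivity gain is $\Delta\sigma=2e\mu Q/L$. The measured $T_C$ is the largest value of a local ordering temperature $\theta(n)$, which may be any strictly decreasing function.

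We consider classical solutions and use the parabolic maximum principle with Hopf's boundary lemma [13]. The flux obeys $j_t=(Dj_z)_z$, so $j\ge0$ whenever $n_0$ does not decrease with depth. In that case $T_C=\theta(n_s)$.

Our reference solution is the similarity profile $\nu(z/\sqrt t;m,n_1)$ of a half-space with initial density $n_1$ and fixed surface density $m<n_1$ [14]. It increases with $z$ and has

$$Q=A(m,n_1)\sqrt t,\qquad J=A(m,n_1)/(2\sqrt t). \tag{6}$$

The coefficient $A$ is continuous, decreases with $m$, and increases with $n_1$. For constant $D$, $A=2(n_1-m)\sqrt{D/\pi}$. We set $A=0$ for $n_1\le m$.

Two solutions $n$ and $\tilde n$ will be compared through

$$\varphi=Q-\tilde Q+\int_0^z(n-\tilde n)\,dz'. \tag{7}$$

Since $\varphi_t=[\Phi(n)-\Phi(\tilde n)]_z$, we have

$$\varphi_t=(d\,\varphi_z)_z, \tag{8}$$

where $d>0$ is the mean of $D$ between $n$ and $\tilde n$.

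We also need a *crossing rule*, a variant of the sign-change arguments of Sturm and Matano [15]. Let $\varphi$ be a bounded solution of an equation of the form (8) for $t>t_1$, and assume:

- (a) As $t\to t_1$, $\varphi$ has a non-negative limit for $z>0$.
- (b) At $z=L$, $\varphi\ge0$ or $\varphi_z\ge0$.
- (c) At $z=0$, either $\varphi_z\ge0$ throughout, or $\varphi_t\le\beta\varphi_z+\gamma\varphi$ throughout, with $\beta\ge0$ and $\gamma$ continuous.

Then $\varphi(0,t)>0>\varphi(z_1,t)$ cannot occur for any $z_1$ and $t$.

To prove this, suppose that it occurs, and consider times up to $t$. Let $\Omega_-$ be the connected region with $\varphi<0$ that contains $(z_1,t)$. If $\Omega_-$ did not touch $z=0$, integration by parts and (b) would show that $\int\varphi^2dz$ over $\Omega_-$ does not increase with time. By (a) this integral starts from zero, which is impossible.

A path with $\varphi<0$ therefore joins $(z_1,t)$ to the surface at an earlier time. It separates the positive region $\Omega_+$ containing $(0,t)$ from $z=L$ and from the initial time. Choose $K>0$ larger than $\gamma$ during the time spanned by the path. Then $e^{-Kt}\varphi$ has a positive maximum in $\Omega_+$, at which $\varphi_t\ge K\varphi$. For $z>0$ this contradicts Eq. (8). For $z=0$, Hopf's lemma gives $\varphi_z<0$, which contradicts both forms of (c).

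For a uniform half-space, the decay of $\varphi$ at large $z$ replaces (b).

## 3. Results and discussion

We begin with the conductivity and leave the surface law open. We call $t$ a *record time* if $n_s$ has never been lower than $n_s(t)$, that is, if the surface hole density is at its highest value so far. Let $n_+=\max n_0$. Let $n_-$ be the smaller of $\min n_0$ and the lowest density reached so far at $z=L$. At every record time,

$$\frac{Q^2}{t}\le A(n_s,n_+)^2,\qquad \frac{d(Q^2)}{dt}\ge A(n_s,n_-)^2. \tag{9}$$

For the first inequality, put $m=n_s(t)$. Let $\tilde n$ start from $n_0$ with its surface held at $m$. Then $n\ge\tilde n$, so $Q\le\tilde Q$. Moreover, $\tilde n\le\nu(\cdot\,;m,n_+)$ with equality at $z=0$. The outflow of $\tilde n$ is thus at most that of $\nu$, and $\tilde Q\le A(m,n_+)\sqrt t$.

For the second, let $A=A(m,n_-)$, which we may take to be positive. The inequality $n\ge\nu(\cdot\,;m,n_-)$ holds initially and on both faces, hence everywhere. Equality at $(0,t)$ gives $J\ge A/(2\sqrt t)$. This proves $2QJ\ge A^2$ if $Q\ge A\sqrt t$.

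Otherwise we compare at equal $Q$ instead of equal time, an idea used as an approximation in infiltration theory [16]. Start $\nu$ at $t_1=t-Q^2/A^2>0$ and form Eq. (7) with $\tilde n=\nu$. Then $\varphi_z\ge0$ on both faces, so (b) and (c) hold.

The limit of $\varphi$ at $t_1$ is the value of $\psi=Q+\int_0^z(n-n_-)\,dz'$ at that time. This function also solves an equation of the form (8). It is non-negative at time zero and at $z=0$, and $\psi_z\ge0$ at $z=L$. Hence $\psi\ge0$, and (a) holds.

At $(0,t)$ we have $\varphi=\varphi_z=0$ and $\varphi_t=d\,\varphi_{zz}=J-A^2/(2Q)$. If this were negative, $\varphi$ would be negative just below the surface and, slightly before $t$, positive at the surface. The crossing rule excludes this, which completes the proof of Eq. (9).

For uniform $n_0$, the two coefficients in Eq. (9) nearly coincide until the depletion reaches the substrate, because

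$$n_0-n_-\le\min\left\{\frac QL,\ 2n_0\frac{D_{\max}}{D_{\min}}\,e^{-L^2/(4D_{\max}t)}\right\}. \tag{10}$$

The first bound follows from $n_z\ge0$. For the second, $u=\Phi(n_0)-\Phi(n)$ obeys $u_t=Du_{zz}$ and lies below the supersolution $\Phi(n_0)\,e^{D_{\max}k^2t}\cosh[k(L-z)]/\cosh(kL)$ for every $k>0$. We then take $z=L$ and $k=L/(2D_{\max}t)$.

We turn to the near-surface hole density and impose Eq. (4). At a record time, Eq. (5) gives $t f(n_s)\le G(Q)$, and Eq. (4) gives $2f(n_s)=(W/Q)\,d(Q^2)/dt$. Inserting Eq. (9) eliminates the time and yields our main result:

$$\boxed{\ \frac{W(Q)}{Q}\,A(n_s,n_-)^2\ \le\ 2f(n_s)\ \le\ \frac{2G(Q)}{Q^2}\,A(n_s,n_+)^2\ } \tag{11}$$

The conductivity gain thus bounds the surface hole density, and with it $T_C$, from both sides.

For uniform $n_0$, every time is a record time as long as $QW'\le W$ has held. To show this, fix $t_0>0$ and consider

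$$\varphi=U-zU_z-(2t+c)\,j,$$

with the constant $c$ chosen so that $2t_0+c=Q(t_0)/J(t_0)$. The equation $U_t=[\Phi(n_0+U_z)]_z$ is invariant under time shifts and under $U\to\lambda^{-1}U(\lambda z,\lambda^2t)$. Differentiating along these two families shows that $\varphi$ solves Eq. (8) with $d=D(n)$.

The function $\varphi$ is bounded, since $0\le j\le f(n_0)/W(0)$. It vanishes initially for $z>0$ and equals $L(n_0-n)\ge0$ at $z=L$. At the surface, $\varphi=Q-(2t+c)J$ and $\varphi_z=-(2t+c)\,dn_s/dt$. With $WJ=f(n_s)$ we obtain

$$(W\varphi)_t=f'(n_s)\,\varphi_z+(QW'-W)\,J, \tag{12}$$

so (c) holds. By the choice of $c$, $\varphi(0,t_0)=0$. If $dn_s/dt$ were positive at $t_0$, both $\varphi_z$ and $\varphi_t$ would be negative there, again violating the crossing rule. Hence $n_s$ does not increase.

The behavior of the Curie temperature now follows. Consider a uniform layer in the thick limit, where $n_\pm=n_0$. The function $\Lambda(m)=2f(m)/A(m,n_0)^2$ increases strictly from zero to infinity on $0\le m<n_0$. The linear barrier satisfies $QW'\le W$, so at all times

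$$v+\frac wQ\ \le\ \Lambda(n_s)\ \le\ v+\frac{2w}{Q}. \tag{13}$$

By Eq. (9), $Q$ grows without bound. Therefore $n_s$ decreases to the unique root $n^*>0$ of $\Lambda(n^*)=v$. **The Curie temperature saturates at $\theta(n^*)$, strictly below the defect-free value $\theta(0)$, while the conductivity gain continues as $\sqrt t$.** For finite $L$, Eqs. (10) and (11) bound the deviation from this plateau. It extends from $Q\gg w/v$ until the substrate side begins to deplete.

Conversely, let $W$ be arbitrary and suppose that $n_s\to m$ with $0<m<n_0$. After some time $t_\epsilon$, $n_s$ stays within $\epsilon$ of $m$. Comparison with similarity solutions started at $t_\epsilon$, as above, gives

$$A(m+\epsilon,n_0)\sqrt{t-t_\epsilon}\le Q(t)\le Q(t_\epsilon)+A(m-\epsilon,n_0)\sqrt{t-t_\epsilon}.$$

Thus $Q^2/t\to A(m,n_0)^2$, and Eq. (5) yields $2G(Q)/Q^2\to\Lambda(m)$. A lasting intermediate plateau therefore requires a barrier that grows linearly on average. Neither a constant surface rate nor a finite capacity can produce it.

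For the sink of Ref. [10], let $y=Q/Q_{\max}$ be the filling. The condition $QW'\le W$ reads $y\le1/2$. In the thick limit, Eq. (11) permits a record time only if $QW\le2G$. This reads $y/(1-y)\le-2\ln(1-y)$ and fails for $y\ge0.72$.

Hence $T_C$ cannot fall before the sink is half full, and it lies below an earlier value once the sink is 72 % full. These numbers hold for all $D(n)$ and $f(n)$. The decline needs no loss of substitutional Mn, and the conductivity rises throughout.

We next consider the thickness dependence. With the linear barrier, Eqs. (2) and (4) are invariant under $(z,L,w,t)\to(\lambda z,\lambda L,\lambda w,\lambda^2t)$. The conductivity of initially uniform layers therefore depends on $L$ only through $t/L^2$ and $w/L$. When the initial barrier $w$ is negligible, the $L^2$ scaling holds for any ratio of surface to bulk resistance. The scaling of Ref. [7] is thus compatible with the oxide control advocated in Refs. [8,9].

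The two resistances can be separated by a moment identity of the time-lag type [17]. Multiplying Eq. (2) by $z-z^2/(2L)$ and integrating by parts twice gives

$$\frac{d}{dt}\int_0^L\Big(z-\frac{z^2}{2L}\Big)n\,dz=\Phi(n_s)-\langle\Phi(n)\rangle,$$

where the brackets denote the depth average. For a layer passing from uniform $n_0$ to uniform $n_\infty$, under any surface process,

$$\int_0^\infty[\langle\Phi(n)\rangle-\Phi(n_s)]\,dt=(n_0-n_\infty)\frac{L^2}{3}. \tag{14}$$

For constant $D$, normalize the gains in surface hole density and in conductivity to their final values. The area between the two curves is then exactly $L^2/(3D)$.

Now let $D$ be constant and $f=\kappa n$. Divide the annealing into $N$ stages by etches that reset the linear barrier to $w$. We neglect the thinning, which is about 0.8 nm per etch [10]. The layer empties, since $W$ is bounded and, by Poincaré's inequality,

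$$\frac12\frac{d}{dt}\int n^2dz=-D\int n_z^2\,dz-\frac{\kappa n_s^2}{W}\le-C\int n^2dz$$

with some $C>0$.

Let $F=Q/(n_0L)$ be the normalized conductivity gain, and $F_k$ its increment in stage $k$. Applying Eq. (5) to each stage gives $\int n_s\,dt$, and Eq. (14) gives $\int(\langle n\rangle-n_s)\,dt$. Their sum yields the mean annealing time

$$\tau\equiv\int_0^\infty(1-F)\,dt=\frac{wL}{\kappa}+\frac{L^2}{3D}\Big(1+B\sum_{k=1}^NF_k^2\Big),\qquad B=\frac{3vn_0D}{2\kappa}. \tag{15}$$

Adding reaction and diffusion times is a familiar approximation for gas-solid reactions [18]. Here the sum is exact for every schedule.

Since $\sum F_k=1$, we have $\sum F_k^2\ge1/N$, with equality only for $F_k=1/N$. **The schedule minimizing $\tau$ is to etch at equal steps of the conductivity.** For negligible $w$, it gains the factor $(1+B)/(1+B/N)$, and a purely diffusive reading of continuous annealing underestimates $D$ by the factor $1+B$.

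The same number $B$ fixes the plateau. Solving $\Lambda(n^*)=v$ gives

$$1-\frac{n^*}{n_0}=\frac{2}{1+\sqrt{1+16B/(3\pi)}}. \tag{16}$$

Etching a thin film therefore predicts the saturation level of a thick one.

As a rough illustration, the tenfold gain of Ref. [9] and the thirtyfold ratio between the diffusivities of Refs. [10] and [7] suggest $B\approx10$–$30$. Equation (16) then gives 0.38–0.24. For 7 % Mn, linear interpolation between 60 K as grown [3] and 150 K fully annealed [9] places the plateau at 80–95 K. About 90 K is reported for an annealed 500-nm layer [3]. The wafers and annealing conditions differ, so this is only a check of magnitude.

Finally, out-diffusion itself can be tested without knowing $D(n)$, the surface law, or the species. Suppose that $n_0$ does not decrease with depth and that $n_s$ does not increase with time. For $t_b>t_a$, put $\lambda=\sqrt{t_b/t_a}$. Then

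$$\frac{U(L/\lambda,t_a)}{Q(t_a)}\ \ge\ 1-\frac{\Delta\sigma(t_b)}{\lambda\,\Delta\sigma(t_a)}. \tag{17}$$

The left side is the share of the hole gain at $t_a$ that lies deeper than $L/\lambda$.

For the proof, consider on $0\le z\le L/\lambda$ and $t\le t_a$ the function

$$\varphi=\frac{Q(\lambda^2t)}{\lambda}-Q(t)+\int_0^z[n(\lambda z',\lambda^2t)-n(z',t)]\,dz',$$

which is of the form (7). Initially $\varphi\ge0$, and $\varphi_z\le0$ at the surface. At $z=L/\lambda$, particle conservation gives

$$\varphi=\frac1\lambda\int_0^Ln_0\,dz-\int_0^{L/\lambda}n_0\,dz-U(L/\lambda,t)\ge-U(L/\lambda,t_a),$$

because $n_0$ is non-decreasing and $U_t\ge0$. The maximum principle extends this lower bound to $\varphi(0,t_a)$, which is Eq. (17).

We apply the test to the data of Ref. [6], which corrects the conductivity scale of Ref. [5]. The 1.2-µm layer has 91, 103, and 116 Ω⁻¹cm⁻¹ after 0, 30, and 370 minutes. Equation (17) then requires about 41 % of the 30-minute gain to lie deeper than 0.34 µm.

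The gain is described there as setting in at a depth of 0.5–0.7 µm and growing strongly towards the surface. If we represent it by any convex profile vanishing at 0.7 µm, the share is at most $(1-0.34/0.7)^2\approx26$ %. On this reading, and under the two monotonicity assumptions, no single species obeying Eq. (2) accounts for that sample. This extends the conclusion that Ref. [6] drew for Mn alone. It also means that the plateau mechanism cannot be the complete description of that layer at 250 °C.

## 4. Conclusions

We have proved two-sided bounds relating the conductivity of GaMnAs to its surface hole density and Curie temperature during out-diffusion, for arbitrary $D(n)$. In thick uniform layers, a linear barrier gives a plateau of $T_C$ at rising conductivity, whereas a sink of finite capacity gives a maximum between 50 and 72 % filling. The $L^2$ scaling of annealing times does not imply bulk control. For linear kinetics, etching at equal conductivity steps minimizes the mean annealing time, and the gain determines the plateau height.

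These results are theoretical, and no higher measured $T_C$ is claimed. Bulk reactions and the InGaMnAs heterostructures of Ref. [5] are not treated, and the published thick-layer data indicate a process in addition to out-diffusion.
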